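\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dbar}{\overline{\partial}}

\begin{document}

\title[Zero sets of $H^p$ functions: a short proof]{Zero Sets of $H^{p}$ Functions in Lineally Convex Domains of Finite Type: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of the theorem of Charpentier and Dupain on zero sets of $H^p$ functions in lineally convex domains of finite type. The $d$-equation and the $\dbar_b$-equation are replaced by one interior $\dbar$-equation for the radial derivative of the potential.
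\end{abstract}

\maketitle

\section{Introduction}

In one variable, the Blaschke condition describes the zeros of both the Nevanlinna class and the Hardy spaces. For the Nevanlinna class this description persists in strictly pseudoconvex domains, by G. M. Henkin and H. Skoda (\cite{Hen75,Sko76}), in convex domains of finite type (\cite{BCD98,Cum01,DM01}), and in lineally convex domains of finite type (\cite{CDM14}).

For Hardy spaces, N. Th. Varopoulos (\cite{Var80}) found a sufficient condition of Carleson type in strictly pseudoconvex domains, and M. Andersson and H. Carlsson (\cite{AC90}) simplified his proof. W. Alexandre (\cite{Ale17}) extended the theorem to convex domains of finite type, and P. Charpentier and Y. Dupain (\cite{CD18}) to lineally convex ones. These proofs have the same two steps. The equation $d\omega=\vartheta$ is solved with a Carleson estimate, by averaging a family of anisotropic homotopies. Then a $\dbar$-equation is solved with a boundary estimate. In the lineally convex case the second step rests on the kernel estimates of \cite{CD17}, which use the Diederich--Forn\ae ss support function, and on the $\dbar$-Neumann operator.

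The proof given here needs neither step. Let $0\in\Omega$ and $R=\sum z_\nu\partial/\partial z_\nu$. Lineal convexity makes $R$ transverse to the complex tangent spaces of the boundary, and it allows one to solve $Rh=g-g(0)$ in holomorphic functions, although $\Omega$ need not be star-shaped. So it is enough to estimate the single derivative $R$ of a potential of the divisor, and this is an interior $\dbar$-problem. We solve it with a kernel made of square roots of affine functions, which can be estimated by an affine change of coordinates. Apart from standard function theory, we use only basic facts on $\C$-convex domains and the general formula of Berndtsson and Andersson (\cite{BA82}).

\section{Main results}

\begin{defn}
A smoothly bounded domain $\Omega\Subset\C^n$ is \emph{lineally convex} if every boundary point has a neighborhood $W$ such that the complex tangent hyperplanes at the points of $\partial\Omega\cap W$ do not meet $\Omega\cap W$.
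\end{defn}

Fix such a domain, of finite type $m$. The type is used only as a bound for the order of contact of complex lines with $\partial\Omega$. Let $\rho$ be a smooth defining function, constant outside a large ball, and $\delta$ the distance to $\partial\Omega$. For $0\le\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small, let $\sigma_\varepsilon$ be the area measure on the boundary of $\Omega_\varepsilon=\{\rho<-\varepsilon\}$. A holomorphic function $f$ is in $H^p(\Omega)$ if $\sup_{\varepsilon>0}\int|f|^pd\sigma_\varepsilon<\infty$. The constants in $\lesssim$ and $\simeq$ may depend on the domain and on the given divisor or measure, but not on points, indices or $\varepsilon$.

Near $\partial\Omega$ one sets
\[
\tau(z,v,\varepsilon)=\sup\{c:\ |\rho(z+\lambda v)-\rho(z)|<\varepsilon\text{ for }|\lambda|<c\},\qquad
k(z,v)=\frac{\delta(z)}{\tau(z,v,\delta(z))},
\]
and $k$ is extended to $\Omega$ so that $k(z,v)\simeq|v|$ away from the boundary. We also put
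\[
D(a,z)=\max_{\lambda\in\C,\ |\lambda|\le1}|\rho(a+\lambda(z-a))|,\qquad
T(a,\varepsilon)=\{z\in\overline\Omega:\ D(a,z)<\varepsilon\}.
\]
For $\xi\in\partial\Omega$, the set $T(\xi,\varepsilon)$ is the pseudo-ball $\{z\in\overline\Omega:\tau(\xi,z-\xi,\varepsilon)>1\}$. The definitions in \cite{CD18} use the extremal polydisks $P_\varepsilon(\xi)$, which are equivalent to the pseudo-balls (\cite{Con02,CDM14}):
\begin{equation}\label{eq:polydisks}
T(\xi,\varepsilon/C)\subset P_\varepsilon(\xi)\cap\overline\Omega\subset T(\xi,C\varepsilon),\qquad 0<\varepsilon<\varepsilon_0.
\end{equation}
This fact serves only to read the hypothesis, and one may as well take $T(\xi,\varepsilon)$ for $P_\varepsilon(\xi)$.

A finite positive measure $\mu$ on $\Omega$ is a \emph{Carleson measure} if $\mu(P_\varepsilon(\xi)\cap\Omega)\lesssim\sigma_0(P_\varepsilon(\xi))$ for $\xi\in\partial\Omega$ and $\varepsilon<\varepsilon_0$. A $(1,1)$-current $\vartheta$ of order zero is a \emph{Carleson current} if $\delta|\vartheta|$ is finite and the measures
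\[
\frac{\delta\,|\vartheta(Y_1,Y_2)|}{k(\cdot,Y_1)\,k(\cdot,Y_2)}
\]
are Carleson measures, uniformly over the smooth nowhere vanishing vector fields $Y_1,Y_2$ in $\Omega$.

\begin{mainthm}[Charpentier--Dupain]
Let $\Omega$ be a smoothly bounded lineally convex domain of finite type in $\C^n$. Suppose that the divisor $X$ has zero class in $H^2(\Omega,\mathbb Z)$ and that its current of integration $\vartheta_X$ is a Carleson current. Then $X$ is the divisor of a function $f\in H^p(\Omega)$, for some $p>0$.
\end{mainthm}

\begin{rem}
The case $n=1$ is classical. Let $f_0$ have divisor $X$. By the Blaschke condition, the sum $G\le0$ of the Green functions with poles on $X$ converges. The harmonic function $G-\log|f_0|$ can be written $\operatorname{Re}g+\sum c_l\log|z-b_l|$, with $g$ holomorphic and one point $b_l$ inside each hole of $\Omega$. Then $f_0e^g$ is bounded. From now on $n\ge2$.
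\end{rem}

For $a\in\Omega$ and $v\in\C^n$ let
\[
\|v\|_a^{-1}=\sup\{c:\ a+\lambda v\in\Omega\text{ for }|\lambda|<c\},\qquad
B(a,r)=\{z\in\C^n:\ \|z-a\|_a<r\},
\]
and let $V(a)$ be the volume of $B(a,1)$. For a positive measure $\mu$ on $\Omega$ we define
\[
A(a)=\frac{V(a)}{\delta(a)},\qquad w(a,z)=\frac{\delta(a)}{D(a,z)},\qquad
F_\mu(z)=\int_\Omega w(a,z)^{4n+2}\,\frac{d\mu(a)}{A(a)}.
\]
Note that $D(a,z)\ge\max(|\rho(a)|,|\rho(z)|)$, so that $w\lesssim1$. The Main Theorem follows at once from the next two statements.

\begin{thm}\label{thm:pointwise}
Under the hypotheses of the Main Theorem, there are a holomorphic function $f$ with divisor $X$ and a Carleson measure $\mu$ such that $\log|f|\le F_\mu$ in $\Omega$.
\end{thm}

\begin{thm}\label{thm:exp}
If $\mu$ is a Carleson measure, then $\sup_{\varepsilon>0}\int e^{pF_\mu}d\sigma_\varepsilon<\infty$ for some $p>0$.
\end{thm}

Sections \ref{sec:geometry} and \ref{sec:carleson} contain the preparations, and Theorem \ref{thm:pointwise} is proved in Section \ref{sec:pointwise}. Theorem \ref{thm:exp} is a form of the classical exponential integrability of the balayage of a Carleson measure. It is proved directly in Section \ref{sec:exp}.

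\section{Geometry of the domain}\label{sec:geometry}

A bounded lineally convex domain with $\mathcal C^1$ boundary in $\C^n$, $n\ge2$, has the following global properties (see \cite[Section 4.6, in particular Proposition 4.6.4]{Hor94} or \cite[Chapter 2]{APS04}).
\begin{itemize}
\item[(C1)] No complex tangent hyperplane meets $\Omega$. In particular $\Omega$ is pseudoconvex.
\item[(C2)] Every nonempty intersection of $\Omega$ with a complex line is connected and simply connected.
\item[(C3)] The image of $\Omega$ under a nonconstant complex affine function is simply connected.
\end{itemize}

The estimates of this section are known in other forms (\cite{BCD98,Con02,NPZ11}), and we prove the few that we need. Like Nikolov, Pflug and Zwonek in \cite{NPZ11}, we take coordinates from $n$ hyperplanes that miss $\Omega$. We select them by Auerbach's maximal determinant argument.

\begin{lem}\label{lem:norm}
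Let $a\in\Omega$. Then $\|\cdot\|_a$ is a norm, and:
\begin{enumerate}
\item there are complex affine coordinates $x_1,\dots,x_n$ centered at $a$ such that no $1+x_\nu$ vanishes in $\Omega$ and
\[
\max_\nu|x_\nu(z)|\le\|z-a\|_a\le\sum_\nu|x_\nu(z)|,\qquad z\in\C^n;
\]
\item if $\|b-a\|_a\le1/3$, then $\frac12\|\cdot\|_a\le\|\cdot\|_b\le2\|\cdot\|_a$, so that $\delta(b)\simeq\delta(a)$ and $V(b)\simeq V(a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal L$ be the compact set of the linear forms $\ell$ such that $1+\ell(z-a)\ne0$ in $\Omega$. Clearly $|\ell(v)|\le\|v\|_a$ for $\ell\in\mathcal L$. For $v\neq0$ there is a boundary point $a+\lambda v$ with $|\lambda|=1/\|v\|_a$, and by (C1) its tangent hyperplane gives a form for which equality holds. So $\|v\|_a=\max_{\mathcal L}|\ell(v)|$. As $\Omega$ is bounded, this is a norm and $\mathcal L$ spans the dual space. Choose $\ell_1,\dots,\ell_n\in\mathcal L$ with $|\det(\ell_1,\dots,\ell_n)|$ maximal. By Cramer's rule every $\ell\in\mathcal L$ is $\sum c_\nu\ell_\nu$ with $|c_\nu|\le1$. This gives (1), with $x_\nu(z)=\ell_\nu(z-a)$.

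In (2), we have $\{z:\|z-b\|_a<2/3\}\subset B(a,1)\subset\Omega$, so $\|\cdot\|_b\le\frac32\|\cdot\|_a$. Hence $\|a-b\|_b\le1/2$, and the same argument gives $\|\cdot\|_a\le2\|\cdot\|_b$. Finally, $1/\delta(a)=\max_{|v|=1}\|v\|_a$.
\end{proof}

\begin{lem}\label{lem:distance}
\leavevmode
\begin{enumerate}
\item For $a\in\Omega$ and $z\in\overline\Omega$,
\[
\|z-a\|_a\lesssim D(a,z)/\delta(a)\lesssim(1+\|z-a\|_a)^m,
\]
and the second inequality holds for all $z\in\C^n$.
\item For $a\in\Omega$, $k(a,v)\lesssim\delta(a)\|v\|_a$.
\item For $a,z,z'\in\overline\Omega$, $D(z,z')\lesssim D(a,z)+D(a,z')$. In particular $D(z,a)\simeq D(a,z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a\in\overline\Omega$, $|v|=1$ and $d_0=\operatorname{diam}\Omega$. Let $\sum c_{\alpha\beta}\lambda^\alpha\bar\lambda^\beta$ be the Taylor polynomial of degree $m$ of $\rho(a+\lambda v)$, and put $\omega(r)=\sum|c_{\alpha\beta}|r^{\alpha+\beta}$. The polynomial is never zero: use the type if $a\in\partial\Omega$, and the constant term otherwise. By compactness, $\omega(r)\gtrsim r^m$ for $r\le d_0$, so the Taylor remainder on $|\lambda|\le r$ is $O(r\omega(r))$. All norms on polynomials of degree at most $m$ being equivalent, we get
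\begin{equation}\label{eq:taylor}
D(a,a+rv)\simeq\omega(r)\gtrsim r^m
\end{equation}
for small $r$. This extends to $r\le d_0$, since both functions are nondecreasing and bounded. As $\rho$ is bounded, $D(a,a+rv)\lesssim\omega(r)$ for all $r$. Taylor's formula also gives
\begin{equation}\label{eq:schwarz}
|\rho(a+\lambda v)-\rho(a)|\lesssim\frac{|\lambda|}{r}\,\omega(r),\qquad|\lambda|\le r\le d_0.
\end{equation}

Now let $a\in\Omega$ and $t=1/\|v\|_a$. By \eqref{eq:taylor} and Lemma \ref{lem:norm}(2), $\omega(t)\le3^m\omega(t/3)\lesssim\delta(a)$. So $\omega(r)\lesssim(1+r/t)^m\delta(a)$, which is the second inequality in (1), and \eqref{eq:schwarz} with $r=t$ gives (2). The first inequality in (1) reads $\delta(a)\lesssim(t/r)\omega(r)$. It is trivial for $r\le t$. For $r>t$, apply \eqref{eq:schwarz} at a boundary point $a+\lambda v$ with $|\lambda|=t$.

For (3), let $\varepsilon=D(a,z)+D(a,z')$. By \eqref{eq:taylor}, the complex discs centered at $a$ whose boundaries pass through $z$ and $z'$ have radius $O(\varepsilon^{1/m})$. We may assume that $\varepsilon$ is positive and small. Let $b=a-C\varepsilon\nabla\rho(a)$, with $C$ a large constant. Then $\delta(b)\simeq\varepsilon$, and the translation by $b-a$ moves both discs into $\Omega$. So $z-a$, $z'-a$ and $a-b$ are bounded for the norm $\|\cdot\|_b$. Every point $y=z+\lambda(z'-z)$ with $|\lambda|\le1$ thus satisfies $\|y-b\|_b\lesssim1$, and $|\rho(y)|\le D(b,y)\lesssim\varepsilon$ by (1). The last assertion is the case $z'=a$.
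\end{proof}

\begin{rem}
In \cite{CD18}, $\tau$ is written without the absolute value. This can only increase $\tau$, so (2) remains true. The pseudo-balls are also equivalent: if $\rho\le\varepsilon$ on a small disc centered on $\partial\Omega$, the translation just used shows that $|\rho|\lesssim\varepsilon$ on that disc.
\end{rem}

We now take the usual covering for a slowly varying norm (\cite[Section 1.4]{Hor90}). Let $0<\eta\le1/36$ depend only on $n$; it is chosen in the proof of Proposition \ref{prop:majorant}. Take a maximal family of disjoint balls $B(a_j,\eta)$, and put
\[
B_j=B(a_j,6\eta),\qquad B_j^*=B(a_j,1/4),\qquad\delta_j=\delta(a_j).
\]
If two balls of radius $1/3$ meet, the norms at their centers differ by a factor at most $4$. So the balls $B(a_j,5\eta)$ cover $\Omega$ and, by comparison of volumes, any ball $B(z,1/3)$ meets a bounded number of the $B(a_j,1/3)$. Moreover
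\begin{equation}\label{eq:sum}
\sum_j\delta_j^{2n}\lesssim\sum_jV(a_j)<\infty.
\end{equation}

Let $x^j=(x^j_\nu)_\nu$ be the coordinates of Lemma \ref{lem:norm} at $a_j$. When $B_j$ meets $B_k$, the affine change from $x^j$ to $x^k$ has bounded coefficients. Take cutoff functions equal to $1$ on $B(a_j,5\eta)$ and divide them by their sum. This gives a partition of unity $\chi_j\in\mathcal C_0^\infty(B_j)$, $\chi_j\ge0$, whose derivatives of order at most two in the coordinates $x^j$ are uniformly bounded.

\section{Carleson currents and their potentials}\label{sec:carleson}

\begin{lem}\label{lem:carleson}
Let $\mu$ be a Carleson measure or one of the measures $\sigma_\varepsilon$. Then, for $a\in\Omega$ and $t\ge1$,
\[
\mu\bigl(T(a,t\delta(a))\bigr)\lesssim t^{2n}A(a)\qquad\text{and}\qquad\int w(a,z)^{2n+1}d\mu(z)\lesssim A(a).
\]
\end{lem}

\begin{proof}
The second estimate follows from the first by summing over $t=2^l$. Put $T=T(a,t\delta(a))$. By Lemma \ref{lem:distance}(1), $T\subset B(a,Ct)$, so the Euclidean $\delta(a)$-neighborhood of $T$ lies in $B(a,Ct+1)$. Comparing volumes, we get $\delta(a)\sigma_\varepsilon(T)\lesssim t^{2n}V(a)$, which is the claim for $\sigma_\varepsilon$.

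Let $\mu$ be a Carleson measure and $\xi$ a boundary point nearest to $a$, so that $D(a,\xi)\lesssim\delta(a)$. If $t\delta(a)$ is small, Lemma \ref{lem:distance}(3) and \eqref{eq:polydisks} give
\[
T\subset P_{Ct\delta(a)}(\xi)\cap\overline\Omega\subset T(a,C't\delta(a)),
\]
and we apply the estimate for $\sigma_0$. Otherwise $t^{2n}A(a)\gtrsim(t\delta(a))^{2n}\gtrsim1\gtrsim\mu(\Omega)$.
\end{proof}

Let $X$ be as in the Main Theorem. Since $\Omega$ is pseudoconvex and the class of $X$ is zero, the second Cousin problem has a solution: $X$ is the divisor of a holomorphic function $f_0$. Put $u=\log|f_0|$, so that $\vartheta_X$ is a constant multiple of $i\partial\dbar u$. Let $\gamma_j$ be the mass on $B_j^*$ of the Laplacian of $u$, both the Laplacian and the volume being taken in the coordinates $x^j$. If $(e^j_\nu)_\nu$ is the basis of these coordinates, then
\begin{equation}\label{eq:mass}
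\gamma_j\simeq V(a_j)^{-1}\sum_\nu|\vartheta_X(e^j_\nu,e^j_\nu)|(B_j^*).
\end{equation}

\begin{prop}\label{prop:masses}
There is a Carleson measure $\mu$ such that $\gamma_jA(a_j)\lesssim\mu(B_j^*)$. In particular the $\gamma_j$ are bounded.
\end{prop}

\begin{proof}
Split the indices into finitely many classes, in each of which the balls $B(a_j,1/3)$ are disjoint. For each class and each $\nu$ there is a smooth nowhere vanishing field $Y$ which equals $e^j_\nu$ on $B_j^*$ for all $j$ in the class. Indeed, take a fixed vector $e\ne0$ outside the balls $B(a_j,1/3)$, and in each ball compose a cutoff function with a path from $e$ to $e^j_\nu$ in $\C^n\setminus\{0\}$.

Let $\mu$ be the sum of the finitely many Carleson measures $\delta|\vartheta_X(Y,Y)|/k(\cdot,Y)^2$. On $B_j^*$ we have $\delta\simeq\delta_j$ and, by Lemma \ref{lem:distance}(2), $k(\cdot,e^j_\nu)\lesssim\delta_j$. So \eqref{eq:mass} gives the inequality. Finally $B_j^*\subset T(a_j,C\delta_j)$, so $\mu(B_j^*)\lesssim A(a_j)$ by Lemma \ref{lem:carleson}.
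\end{proof}

Since we only want an upper bound for the potential, we can replace $u$ by a smooth majorant.

\begin{prop}\label{prop:majorant}
There is a smooth real function $U\ge u$ in $\Omega$ such that
\[
|\partial\dbar U(z)(v,\overline{v'})|\lesssim\|v\|_z\|v'\|_z\sum_{j:\,z\in B_j}\gamma_j.
\]
\end{prop}

\begin{proof}
We first find pluriharmonic functions $h_j\ge u$ on $B(a_j,8\eta)$ such that the mean of $h_j-u$ on this ball is $O(\gamma_j)$. We work in the coordinates $x=x^j$, where all constants depend only on $n$. Let $G\le0$ be the Newtonian potential of the restriction of $\Delta u$ to $B_j^*$. Then $\int_{B_j^*}|G|\lesssim\gamma_j$, and $H=u-G$ is harmonic in $B_j^*$.

The coefficients of $\partial\dbar H=\partial\dbar u-\partial\dbar G$ are harmonic, so they are unchanged by convolution with a fixed radial mollifier of small support. Those of $\partial\dbar u$ are measures dominated by $\Delta u$, and for $G$ we put the derivatives on the mollifier. Thus $|\partial\dbar H|\lesssim\gamma_j$ on $B(a_j,1/8)$. By the Cauchy estimates for harmonic functions, the coefficient of $x^\alpha\bar x^\beta$ in the Taylor series of $H$ is at most $\gamma_jC^{|\alpha|+|\beta|}$ in modulus when $\alpha\ne0$ and $\beta\ne0$. So, for $\eta=\eta(n)$ small, the series converges absolutely on $B(a_j,8\eta)$, and the sum of these mixed terms is at most $C'\gamma_j$ in modulus. The sum of the other terms is real and pluriharmonic. Adding $C'\gamma_j$ to it gives $h_j$.

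Put $U=\sum\chi_jh_j\ge u$. If $z\in B_j\cap B_k$, then $h_j-h_k$ is pluriharmonic on $B(z,\eta)$, and the mean of its modulus there is $O(\gamma_j+\gamma_k)$. The same bound therefore holds at $z$ for its derivatives of order at most two in the coordinates $x^k$. It remains to note that $\partial\dbar U=\partial\dbar\sum_j\chi_j(h_j-h_k)$ on $B_k$.
\end{proof}

\section{Proof of Theorem \ref{thm:pointwise}}\label{sec:pointwise}

We need the following interior estimate for $\dbar$, in which $M=4n+4$.

\begin{prop}\label{prop:dbar}
Let $\alpha$ be a smooth $\dbar$-closed $(0,1)$-form in $\Omega$ such that
\[
|\alpha(z)(\bar v)|\le\|v\|_z\sum_{j:\,z\in B_j}b_j,\qquad\text{where }0\le b_j\lesssim1/\delta_j.
\]
Then $\dbar\varphi=\alpha$ has a continuous solution with $|\varphi(z)|\lesssim\sum_jb_j\,w(a_j,z)^M$.
\end{prop}

Let us first deduce the theorem. Assume that $0\in\Omega$, and let $R=\sum z_\nu\partial/\partial z_\nu$. We shall contract with $R$ and integrate along lines through $0$, as in the Poincar\'e homotopy formula, but we solve $\dbar$ between these two operations.

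The vector $z$ satisfies $\|z\|_z\lesssim1/\delta(z)$. So, by Propositions \ref{prop:masses} and \ref{prop:majorant}, Proposition \ref{prop:dbar} applies to $\alpha=\dbar(RU)$ with $b_j=C\gamma_j/\delta_j$. The function $g=RU-\varphi$ is holomorphic. Define
\[
h(z)=\int_0^1\bigl(g(\lambda z)-g(0)\bigr)\frac{d\lambda}{\lambda},
\]
the integral being taken along a path from $0$ to $1$ in $\{\lambda\in\C:\lambda z\in\Omega\}$. By (C2) such a path exists, and its choice does not matter. One path serves for all points near $z$, so $h$ is holomorphic. The identity $Rh=g-g(0)$ holds near $0$, hence in $\Omega$. Put
\[
f=f_0e^{-2h},\qquad\Psi=U-2\operatorname{Re}h.
\]
Then $f$ has divisor $X$, the function $\Psi$ is smooth and real, $\log|f|\le\Psi$, and
\begin{equation}\label{eq:radial}
|R\Psi|=|\varphi+g(0)|\lesssim1+\sum_j\frac{\gamma_j}{\delta_j}\,w(a_j,\cdot)^{M}.
\end{equation}

By (C1) no complex tangent hyperplane contains $0$, that is, $R\rho\ne0$ on $\partial\Omega$. For $z\in\Omega$ near the boundary, consider the segment
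\[
z_t=\Bigl(1-\frac{t}{R\rho(z)}\Bigr)z,\qquad0\le t\le t_0.
\]
The derivative of $\rho(z_t)$ at $t=0$ is $-2$. So, for a small fixed $t_0$, we have $\rho(z_t)\le\rho(z)-t$, and $z_{t_0}$ stays in a compact subset of $\Omega$. The segment lies on a complex line through $0$ and $\Psi$ is real, so $|\frac{d}{dt}\Psi(z_t)|\lesssim|R\Psi(z_t)|$.

Next, $D(a_j,z_t)\gtrsim\delta_j+t$ and $D(z_t,z)\le|\rho(z_t)|+Ct\lesssim D(a_j,z_t)$. By Lemma \ref{lem:distance}(3) it follows that $D(a_j,z)\lesssim D(a_j,z_t)$. Hence
\[
w(a_j,z_t)^M\lesssim\frac{\delta_j^2}{(\delta_j+t)^2}\,w(a_j,z)^{M-2}.
\]
Integrating \eqref{eq:radial} along the segment, we obtain
\begin{equation}\label{eq:discrete}
\Psi(z)\le C+C\sum_j\gamma_j\,w(a_j,z)^{4n+2}
\end{equation}
near the boundary, and so in all of $\Omega$.

For $a\in B_j^*$ we have $D(a_j,a)\lesssim\delta_j\lesssim D(a_j,z)$, so $w(a_j,z)\lesssim w(a,z)$ by Lemma \ref{lem:distance}(3). Also $A(a)\simeq A(a_j)$. By Proposition \ref{prop:masses} and the bounded overlap of the $B_j^*$, the sum in \eqref{eq:discrete} is $O(F_\mu(z))$. Multiplying $f$ and $\mu$ by constants, we get Theorem \ref{thm:pointwise}.

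\begin{proof}[Proof of Proposition \ref{prop:dbar}]
We use the weighted Koppelman formula of \cite{BA82}, in the following form. Let $s=\sum s_\nu d\zeta_\nu$ and $Q=\sum Q_\nu d\zeta_\nu$ be smooth in $(\zeta,z)\in\Omega\times\Omega$, with $Q$ holomorphic in $z$. Suppose that $|s|\lesssim|\zeta-z|$ and $|\langle s,\zeta-z\rangle|\gtrsim|\zeta-z|^2$ on each compact set. For an integer $N\ge n$, put $\Phi=1+\langle Q,\zeta-z\rangle$ and
\[
K=\sum_{q=0}^{n-1}c_q\,\Phi^{N-q}\,\frac{s\wedge(\dbar Q)^q\wedge(\dbar s)^{n-1-q}}{\langle s,\zeta-z\rangle^{n-q}},
\]
where $\dbar$ acts on both variables. Let $K_0$ and $K_1$ be the parts of $K$ of degree $0$ and $1$ in $d\bar z$. Then, for suitable constants $c_q=c_q(n,N)$, every smooth $\dbar$-closed $(0,1)$-form $\alpha$ in $\Omega$ satisfies
\begin{equation}\label{eq:koppelman}
\alpha=\dbar\int_{\zeta\in\Omega_\varepsilon}K_0\wedge\alpha\ \pm\int_{\zeta\in\partial\Omega_\varepsilon}K_1\wedge\alpha\qquad\text{in }\Omega_\varepsilon,\quad\varepsilon>0.
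\end{equation}
There is no projection term, because $\dbar Q$ contains no $d\bar z$. Note that the expression for $K$ is the same in all complex affine coordinates.

For convex domains of finite type, A. Cumenge built the weight from the Bergman kernel (\cite{Cum01}), and W. Alexandre used the Bergman metric in $s$ (\cite{Ale10}). We use elementary substitutes for both. The weight comes from the square root trick in the proof of the Riemann mapping theorem.

\smallskip
\emph{The weight.} Fix $j$ and $\nu$, and write $x=x^j_\nu$. By (C3) and Lemma \ref{lem:norm}(1), the image of $\Omega$ under $1+x$ is simply connected, omits $0$, and contains the disc of center $1$ and radius $1$. Take on this image the square root with $\sqrt1=1$, and let $S=S^j_\nu=\sqrt{1+x}$. The set $S(\Omega)$ contains the disc of center $1$ and radius $1/3$, and it contains no pair of opposite numbers. So $|1+S|\ge1/3$ in $\Omega$. For $\zeta\in B_j$ we have $|S(\zeta)-1|\le|x(\zeta)|\le1/6$. Therefore
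\begin{equation}\label{eq:root}
|S(\zeta)+S(z)|\ge\tfrac12|1+S(z)|\simeq(1+|x(z)|)^{1/2},\qquad\zeta\in B_j,\ z\in\Omega.
\end{equation}
Thus the function
\[
\psi^j_\nu(\zeta,z)=\frac{2S(\zeta)}{S(\zeta)+S(z)}=1+\frac{x(\zeta)-x(z)}{(S(\zeta)+S(z))^2}
\]
is holomorphic and bounded in $B_j\times\Omega$. We set
\begin{align*}
Q&=\sum_j\chi_j(\zeta)\sum_\nu\frac{\psi^j_1\cdots\psi^j_{\nu-1}}{(S^j_\nu(\zeta)+S^j_\nu(z))^2}\,dx^j_\nu(\zeta),\\
s&=\sum_j\chi_j(\zeta)\sum_\nu\overline{\bigl(x^j_\nu(\zeta)-x^j_\nu(z)\bigr)}\,dx^j_\nu(\zeta).
\end{align*}
In $\langle Q,\zeta-z\rangle$ the sums over $\nu$ telescope, so that $\Phi=\sum_j\chi_j(\zeta)\,\psi^j_1\cdots\psi^j_n$.

\smallskip
\emph{The estimate.} Let $\zeta\in B_j$, $z\in\Omega$ and $r=|x^j(\zeta)-x^j(z)|$. We measure all forms in the coordinates $x^j$. Only balls that meet $B_j$ contribute to $Q$ and $s$, and in $\dbar Q$ only the partition of unity is differentiated. So \eqref{eq:root} and the definitions give
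\begin{gather*}
|\Phi|\lesssim(1+r)^{-1/2},\qquad|\dbar Q|\lesssim1,\\
|s|\lesssim r,\qquad|\dbar s|\lesssim1+r,\qquad\langle s,\zeta-z\rangle\simeq r^2.
\end{gather*}
Take $N=n+2mM$. Then $|K|\lesssim r^{1-2n}$ for $r\le1$, and $|K|\lesssim r^{-mM}$ for $r\ge1$. By Lemma \ref{lem:distance}(1), $(1+r)^{-m}\lesssim w(a_j,z)$. Hence
\begin{equation}\label{eq:kernel}
|K|\lesssim(1+r^{1-2n})\,w(a_j,z)^M.
\end{equation}
In the coordinates $x^j$, the integral of the first factor over $\zeta\in B_j$ is bounded. So $\varphi=\int_\Omega K_0\wedge\alpha$ satisfies the required estimate.

It remains to let $\varepsilon\to0$ in \eqref{eq:koppelman}. For $z$ in a compact subset of $\Omega$ we have $w(a_j,z)\lesssim\delta_j$. By \eqref{eq:sum}, the integrals over $\Omega_\varepsilon$ therefore converge locally uniformly to $\varphi$. If $B_j$ meets $\partial\Omega_\varepsilon$, then $\delta_j\simeq\varepsilon$, and $r\ge1$ once $\varepsilon$ is small. The form $K_1\wedge\alpha$ has degree $2n$, and each $dx^j_\nu$ has Euclidean length at most $1/\delta_j$. By \eqref{eq:kernel}, the boundary integral is thus $O(\varepsilon^{M-1-2n})$, and it tends to $0$. So $\dbar\varphi=\alpha$.
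\end{proof}

\section{Proof of Theorem \ref{thm:exp}}\label{sec:exp}

We bound the moments of $F_\mu$ by ordering the variables, as in the proof of Khas'minskii's lemma in probability. Put $E=w^{2n+1}$. If $\delta(b)\le\delta(a)$, Lemma \ref{lem:distance}(3) and the bound $w\lesssim1$ give
\[
\frac1{w(a,b)}\lesssim\frac1{w(a,z)}+\frac1{w(b,z)}\lesssim\frac1{w(a,z)\,w(b,z)},
\]
so that $E(a,z)E(b,z)\lesssim E(a,b)$. Hence, for every integer $q\ge1$,
\begin{align*}
F_\mu(z)^q&\le q!\int_{\delta(b_1)\ge\dots\ge\delta(b_q)}\ \prod_{l=1}^qE(b_l,z)^2\,\frac{d\mu(b_l)}{A(b_l)}\\
&\le q!\,C^q\int_{\Omega^q}E(b_1,b_2)\cdots E(b_{q-1},b_q)\,E(b_q,z)\prod_{l=1}^q\frac{d\mu(b_l)}{A(b_l)}.
\end{align*}
Integrate in $z$ with respect to $\sigma_\varepsilon$, then in $b_q,\dots,b_2$, in this order. By Lemma \ref{lem:carleson}, these integrations produce the factors $CA(b_q),\dots,CA(b_1)$, each of which cancels the corresponding denominator. The last integration, in $b_1$, gives $\mu(\Omega)$. Thus
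\[
\int F_\mu^q\,d\sigma_\varepsilon\le q!\,C_1^q\,\mu(\Omega),
\]
with $C_1$ independent of $q$ and $\varepsilon$. Summing the exponential series, we obtain Theorem \ref{thm:exp} for $0<p<1/C_1$. This completes the proof of the Main Theorem. \qed

\end{document}
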